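\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Schr\"odinger type propagators with rough symbols]{Schr\"odinger type propagators with rough symbols: the full range of exponents and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $p,q,r_1,r_2,t_1,t_2\in(0,\infty]$ and $s_1,s_2\in\R$, endpoints included, for which every Fourier integral operator with a tame phase and a symbol in $M^{p,q}_{v_{s_1,s_2}\otimes1}(\R^{2d})$ is bounded from $M^{r_1,r_2}(\R^d)$ to $M^{t_1,t_2}(\R^d)$. This range is strictly smaller than the one common to all quadratic phases. We also find the exact unweighted range of each phase in several classes, among them pseudodifferential operators and phases homogeneous of degree two. For a general fixed phase we show that the problem contains Young's inequality restricted to an arbitrary infinite set of integers, and that continuum many ranges occur.
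\end{abstract}

\maketitle

\section{Introduction}

Propagators of Schr\"odinger equations with Hamiltonians of quadratic growth lead to Fourier integral operators (FIOs)
\[
T_\sigma f(x)=\int_{\R^d}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta
\]
with a \emph{tame} phase \cite{AF,CNR}. This means that $\Phi$ is real and smooth, that its derivatives of order at least two are bounded, and that $\inf|\det\partial_x\partial_\eta\Phi|>0$. The phase $x\cdot\eta$ gives the pseudodifferential operators. Our subject is the estimate in modulation spaces
\begin{equation}\label{E}
\|T_\sigma f\|_{M^{t_1,t_2}}\lesssim\|\sigma\|_{M^{p,q}_{v_{s_1,s_2}\otimes1}}\|f\|_{M^{r_1,r_2}},
\end{equation}
where $v_{s_1,s_2}(x,\eta)=\la x\ra^{s_1}\la\eta\ra^{s_2}$. It is required for all symbols $\sigma$ and all $f\in\cS(\R^d)$, and the constant may depend on $\Phi$.

Extending work of Toft \cite{T04}, Cordero, Tabacco and Wahlberg \cite[Theorem 1.1]{CTW} settled the case $\Phi=x\cdot\eta$, $s_1=s_2=0$, with exponents in $[1,\infty]$. There \eqref{E} holds if and only if
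\begin{equation}\label{ctw}
q\le\min(t_1,t_2,r_1',r_2'),\qquad 1/r_i-1/t_i\ge1-1/p-1/q,\quad i=1,2.
\end{equation}
They obtained the sufficiency for all tame phases with
\begin{equation}\label{grad}
\sup_{x,x',\eta}|\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x',\eta)|<\infty.
\end{equation}
This hypothesis excludes the harmonic oscillator. Without it they gave sufficient conditions on $s_1,s_2$ \cite[Theorem 3.12]{CTW}, building on \cite{CN10}.

Later work treats the pseudodifferential case with weights, through Wigner distributions \cite{CN18,GCFZ}, and gives sufficient conditions in that case for exponents below one \cite{T17}. For general phases, Guo and Zhao \cite[Theorem 1.1]{GZ} found the sharp weights when $(p,q)=(\infty,1)$ and $r_i=t_i\in[1,\infty]$. They also allow phases of limited smoothness, and growth conditions intermediate between \eqref{grad} and none.

We remove \eqref{grad} and characterize \eqref{E} in all eight parameters. Put
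\[
\kappa=1/p+\min(0,1/q-1),\qquad\theta_i=s_i/d,\qquad t_*=\min(t_1,t_2).
\]
Call a pair $(\rho,\tau)\in[0,\infty)\times\R$ \emph{admissible} for $(p,q)$ if
\[
\tau\le1/q,\qquad\rho\ge1-1/q,\qquad\tau\le\rho+\kappa,
\]
and \emph{critical} if
\[
q>1,\qquad\tau<1/q,\qquad\rho>1-1/q,\qquad\tau=\rho+\kappa.
\]
We say that $Y(r,t;\mu,\nu)$ holds if $\mu,\nu\ge0$ and the numbers $\rho=1/r+\mu$, $\tau=1/t-\nu$ satisfy the following.
\begin{itemize}
\item[(Y1)] The pair $(\rho,\tau)$ is admissible.
\item[(Y2)] If $\nu>0$ then $\tau<1/q$. If $\mu>0$ then $\rho>1-1/q$.
\item[(Y3)] If $\mu+\nu>0$ and $\tau=\rho+\kappa$, then $(\rho,\tau)$ is critical and $1/t\le1/q+1/r$.
\end{itemize}
Conditions of this kind govern Young's inequality with power weights \cite{GFWZ}.

\begin{theorem}\label{main}
Let $0<p,q,r_1,r_2,t_1,t_2\le\infty$ and $s_1,s_2\in\R$. Then \eqref{E} holds for every tame phase if and only if
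\begin{equation}\label{Y}
Y(r_1,t_*;0,\theta_1),\qquad Y(r_2,t_2;\theta_2,0),\qquad Y(r_2,t_1;\theta_2,\theta_1)
\end{equation}
all hold, and
\begin{equation}\label{X}
\frac1{t_*}-\theta_1-\kappa=\frac1{r_1}=\frac1{r_2}+\theta_2\quad\Longrightarrow\quad\frac1q+\frac1{r_2}\ge1.
\end{equation}
\end{theorem}

Condition \eqref{X} comes from a phase that oscillates on infinitely many scales. Quadratic phases do not suffice to find the range (Remark \ref{quad}).

One may also ask for the range of a single phase. Write $Y_{ij}$ for $Y(r_i,t_j;0,0)$, that is,
\[
q\le t_j,\qquad1/q+1/r_i\ge1,\qquad1/t_j\le1/r_i+\kappa.
\]
Without weights, the conditions of Theorem \ref{main} are the four conditions $Y_{ij}$.

\begin{theorem}\label{fixed}
Let $\Phi$ be tame, $0<p,q,r_1,r_2,t_1,t_2\le\infty$ and $s_1=s_2=0$.
\begin{enumerate}[(i)]
\item If $\Phi$ satisfies \eqref{grad}, then \eqref{E} holds if and only if $Y_{11}$ and $Y_{22}$ hold.
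\item If $\inf|\det\partial_x^2\Phi|>0$, then $Y_{12}$, $Y_{21}$ and $Y_{22}$ together imply \eqref{E}. Conversely, \eqref{E} implies $Y_{12}$, $Y_{22}$ and $q\le t_1$.
\item Suppose that the third derivatives of $\Phi$ tend to zero at infinity, and that the set $\mathcal A$ of limit points of $\partial_x^2\Phi$ at infinity is not $\{0\}$. Then \eqref{E} holds if and only if $Y_{12}$, $Y_{21}$, $Y_{22}$ hold and, in case $\mathcal A$ contains a singular matrix, so does $Y_{11}$.
\end{enumerate}
\end{theorem}

Part (i) contains \eqref{ctw}. Parts (i) and (iii) cover every tame phase that is positively homogeneous of degree two outside a ball. Indeed, for such a phase $\mathcal A=\{0\}$ means that $\partial_x^2\Phi$ has compact support, which gives \eqref{grad}.

It is natural to hope that every tame phase has one of the three ranges just found. This is false, and no finite list can be correct.

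\begin{theorem}\label{univ}
For every $d\ge1$ and every infinite set $E\subseteq\Z$ there is a tame phase such that, for $1\le q,r,t\le\infty$, the estimate
\begin{equation}\label{U1}
\|T_\sigma f\|_{M^{t,\infty}}\lesssim\|\sigma\|_{M^{\infty,q}}\|f\|_{M^{r,1}}
\end{equation}
is equivalent to
\begin{equation}\label{U2}
\|c*h\|_{\ell^t(E)}\lesssim\|c\|_{\ell^q(\Z)}\|h\|_{\ell^r(\Z)}.
\end{equation}
For each $q_0\in(1,2)$ there is a tame phase for which \eqref{U1} with $r=t=2$ holds exactly when $q\le q_0$. There is also one for which it holds exactly when $q<2$.
\end{theorem}

For an arbitrary fixed phase we thus give exact discrete criteria (Propositions \ref{disc} and \ref{band}), but no explicit list of exponents.

Section 2 reduces \eqref{E} to an inequality for nonnegative sequences. Section 3 proves Theorem \ref{main}. Its main step is to cut the operator into pieces whose outputs lie on graphs over the space variable, and to apply one Schur-type lemma twice, along the graphs and across them. Section 4 proves Theorems \ref{fixed} and \ref{univ}.

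\subsection*{Notation}
We write $\la x\ra=(1+|x|^2)^{1/2}$, $\hat f(\eta)=\int f(x)e^{-2\pi ix\cdot\eta}dx$, and $g_z(x')=e^{2\pi i\eta\cdot x'}g(x'-x)$ for $z=(x,\eta)$. The quasi-norm of $\ell^p$ is $\|\cdot\|_p$. That of $\ell^{p,q}$ is $\|\cdot\|_{p,q}$, with $\ell^p$ taken first, in the first variable. We use $1/0=\infty$, and $p'$ is the conjugate of $p\ge1$. Integer parts of vectors are taken coordinatewise. The signs $\lesssim$ and $\asymp$ denote inequality and equivalence up to constants.

\section{Preliminaries}

\subsection{Modulation spaces}
Let $0\ne g\in\cS(\R^d)$ and $V_gf(z)=\la f,g_z\ra$. For a polynomially moderate weight $\omega$, the space $M^{p,q}_\omega$ is defined by $\|f\|_{M^{p,q}_\omega}=\|\omega V_gf\|_{L^{p,q}}$. For a function $F$ on $\R^n$ put $F^\sharp(k)=\sup_{k+[0,1]^n}|F|$, $k\in\Z^n$. Galperin and Samarah \cite[Section 3]{GS} proved that, for $0<p,q\le\infty$, the space does not depend on $g$ and
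\begin{equation}\label{sharp}
\|f\|_{M^{p,q}_\omega}\asymp\|\omega\,(V_gf)^\sharp\|_{p,q}.
\end{equation}

\subsection{Sequence spaces}
The functional $\|\cdot\|_{p,q}^\delta$ is subadditive for $0<\delta\le\min(1,p,q)$. In particular, convolution with $\la\cdot\ra^{-N}$ is bounded on the weighted spaces $\ell^{p,q}_\omega$ for large $N$. On $\Z^d$, for $\theta\ge0$, we have the standard equivalence
\begin{equation}\label{emb}
\|\la\cdot\ra^{-d\theta}c\|_t\lesssim\|c\|_r\iff 1/t\le1/r+\theta,\ \text{strictly if }\theta>0.
\end{equation}

Let $c^*(1)\ge c^*(2)\ge\cdots$ be the decreasing rearrangement of $|c|$. We use the Lorentz quasi-norms
\[
\|c\|_{(\tau,b)}=\big\|(2^{j\tau}c^*(2^j))_{j\ge0}\big\|_b,
\]
which satisfy $\|c\|_{(1/r,r)}\asymp\|c\|_r$. The first two parts of the next lemma are classical, cf.\ \cite{ON}.

\begin{lemma}\label{lor}
Let $\theta\ge0$ and $0<b,r,t\le\infty$.
\begin{enumerate}[(i)]
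\item On $\Z^d$ we have $\|\la\cdot\ra^{-d\theta}c\|_{(1/r+\theta,r)}\lesssim\|c\|_r$.
\item Let $0<\ep<\tau<1-\ep$. If $\|c_k\|_{1/(\tau+e)}\le2^{ke}\lambda_k$ for $e=\pm\ep$ and $k\ge0$, then $\|\sum_kc_k\|_{(\tau,b)}\lesssim\|\lambda\|_b$. The same holds for $\ell^t$-valued sequences $c_k$.
\item If $\tau=1/t-\theta>0$, then $\|\la y\ra^{-d\theta}F(y,\xi)\|_{t,1/\tau}\lesssim\|F\|_{(\tau,t)}$ for $F$ on $\Z^{2d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $(c_1c_2)^*(2n-1)\le c_1^*(n)c_2^*(n)$.

In (ii), split $c=\sum_kc_k$ at $k=j$. Estimate the lower part in $\ell^{1/(\tau+\ep)}$ and the upper part in $\ell^{1/(\tau-\ep)}$. Chebyshev's inequality gives $2^{j\tau}c^*(2^j)\lesssim\sum_k2^{-\ep|j-k|}\lambda_k$, and the claim follows. In the $\ell^t$-valued case apply this to the scalar sequences $\|c_k(\cdot)\|_t^{\min(1,t)}$.

In (iii), let $I_j$ be the set of points whose rank in the rearrangement of $F$ lies in $[2^j,2^{j+1})$, and let $N_j(\xi)=\#\{y:(y,\xi)\in I_j\}$. Since $1-\theta t=\tau t\in(0,1]$,
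\[
\sum_y\la y\ra^{-d\theta t}|F(y,\xi)|^t\lesssim\sum_jF^*(2^j)^tN_j(\xi)^{\tau t}.
\]
Now use the triangle inequality in $\ell^{1/(\tau t)}_\xi$ and $\sum_\xi N_j(\xi)=2^j$.
\end{proof}

\subsection{A discrete characterization of continuity}
For $y,\eta\in\Z^d$ put
\[
X(y,\eta)=\lfloor\nabla_\eta\Phi(y,\eta)\rfloor,\qquad\Xi(y,\eta)=\lfloor\nabla_x\Phi(y,\eta)\rfloor.
\]
By Hadamard's global inverse function theorem, $\nabla_\eta\Phi(\cdot,\eta)$ and $\nabla_x\Phi(y,\cdot)$ are uniformly bi-Lipschitz. Hence
\begin{equation}\label{mult}
X(\cdot,\eta)\text{ and }\Xi(y,\cdot)\text{ take each value a bounded number of times.}
\end{equation}
For $w=(y,\xi)$ and $z=(x,\eta)$ in $\Z^{2d}$ define
\[
m(w,z)=(u,v)=(\xi-\Xi(y,\eta),\,x-X(y,\eta)),\qquad J(w,z)=(y,\eta,u,v).
\]
Then $J$ is a bijection of $\Z^{4d}$. By \eqref{mult}, the value $m(w,z)$ and either of $w,z$ determine the other up to boundedly many choices. For $a\ge0$ on $\Z^{4d}$ and $f\ge0$ on $\Z^{2d}$ set
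\[
B(a,f)(w)=\sum_za(J(w,z))f(z),\qquad\bar a(v,u)=\|a(\cdot,\cdot,u,v)\|_p,
\]
so that $\|a\|_{p,q}=\|\bar a\|_q$. Finally let $\omega_1(w)=\la y\ra^{-s_1}$ and $\omega_2(z)=\la\eta\ra^{-s_2}$.

The following result rests on the Gabor matrix computation of \cite[Section 6]{CNR}. For $\Phi=x\cdot\eta$, reductions of this type appear in \cite{T17,GCFZ}.

\begin{proposition}\label{disc}
For each tame phase, \eqref{E} is equivalent to
\begin{equation}\label{D}
\|\omega_1B(a,\omega_2f)\|_{t_1,t_2}\lesssim\|a\|_{p,q}\|f\|_{r_1,r_2},\qquad a,f\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Absorbing the weights into $a$, we may write \eqref{D} as
\[
\|B(a,f)\|_{t_1,t_2}\lesssim\|v_{s_1,s_2}(y,\eta)\,a\|_{p,q}\|f\|_{r_1,r_2}.
\]
Choose a real $g\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\Z^d}g(\cdot-k)^2=1$. The functions $g_z$ are orthonormal when $z$ runs through a coset of $2\Z^{2d}$. For $w,z\in\R^{2d}$ let $\Theta_{w,z}=e^{-2\pi i\Phi}\,g_w\otimes\overline{\widehat{g_z}}$. Then
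\[
\la T_\sigma g_z,g_w\ra=\la\sigma,\Theta_{w,z}\ra,\qquad T_{\Theta_{w,z}}f=\la f,g_z\ra g_w.
\]
Let $n=(y,\eta)$ and $R_n(\zeta)=\Phi(n+\zeta)-\Phi(n)-\nabla\Phi(n)\cdot\zeta$. Up to a unimodular constant, $\Theta_{w,z}$ is the time-frequency shift of $e^{-2\pi iR_n}g\otimes\overline{\hat g}$ by
\[
\tilde J(w,z)=(n,(\xi,x)-\nabla\Phi(n)).
\]
The functions being shifted form a bounded subset of $\cS(\R^{2d})$. So, for a fixed $\Psi\in\cS(\R^{2d})$ with $\|\Psi\|_{L^2}=1$ and every $N$,
\begin{equation}\label{mol}
|V_\Psi\Theta_{w,z}|\lesssim\la\,\cdot-\tilde J(w,z)\ra^{-N}.
\end{equation}
Moreover, $\tilde J$ is Lipschitz and $\tilde J-J$ is bounded on $\Z^{4d}$.

Assume \eqref{D} and put $a=(V_\Psi\sigma)^\sharp*\la\cdot\ra^{-N}$. We have $\la\sigma,\Theta_{w,z}\ra=\la V_\Psi\sigma,V_\Psi\Theta_{w,z}\ra$, and the inversion formula gives
\[
V_gT_\sigma f(w)=\int\la T_\sigma g_z,g_w\ra V_gf(z)\,dz.
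\]
With \eqref{mol} these yield $(V_gT_\sigma f)^\sharp\lesssim B(a,(V_gf)^\sharp)$. Then \eqref{E} follows from \eqref{sharp}.

Assume \eqref{E}. By monotone convergence we may take $a$ and $f$ finitely supported. After splitting them into boundedly many parts, we may suppose that $a\circ J$ is supported in a product $\Lambda_1\times\Lambda_2$ of cosets of $2\Z^{2d}$, and $f$ in $\Lambda_2$. Put
\[
\sigma=\sum_{w,z}a(J(w,z))\Theta_{w,z},\qquad\tilde f=\sum_zf(z)g_z.
\]
Then $(V_\Psi\sigma)^\sharp\lesssim a*\la\cdot\ra^{-N}$ by \eqref{mol}, and likewise $(V_g\tilde f)^\sharp\lesssim f*\la\cdot\ra^{-N}$. Orthonormality gives $V_gT_\sigma\tilde f=B(a,f)$ on $\Lambda_1$. Hence \eqref{sharp} gives \eqref{D}.
\end{proof}

\section{Continuity results for FIOs}

We begin with a Schur-type form of Young's inequality. Let $\mathcal L$ be a space $\ell^{t_1,t_2}$. A family of sets $\Gamma_i$ has an \emph{upper $t$-estimate} in $\mathcal L$ if
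\[
\Big\|\sum_ib_i\Big\|_{\mathcal L}\lesssim\big\|(\|b_i\|_{\mathcal L})_i\big\|_t
\]
whenever $b_i\ge0$ is supported in $\Gamma_i$. Sets of bounded overlap have an upper $t_*$-estimate. This is clear for $t_*=\infty$. Otherwise it follows from $(\sum b_i)^{t_*}\lesssim\sum b_i^{t_*}$ and the triangle inequality in $\ell^{t_1/t_*,t_2/t_*}$.

\begin{lemma}\label{schur}
Let $q\le t_*$ and let $(1/r,1/t)$ be admissible. Suppose that the families $(\Gamma_{k,l})_k$ and $(\Gamma_{k,l})_l$ have upper $t$-estimates in $\mathcal L$, uniformly in the fixed index. If $b_{k,l}\ge0$ is supported in $\Gamma_{k,l}$ and $\|b_{k,l}\|_{\mathcal L}\le A(k,l)F(k)$, then
\[
\Big\|\sum_{k,l}b_{k,l}\Big\|_{\mathcal L}\lesssim\|A\|_{p,q}\|F\|_r.
\]
\end{lemma}

\begin{proof}
If $q\le1$, then $1/t\le1/p+1/r$ gives $\|\sum_kb_{k,l}\|_{\mathcal L}\lesssim\|A(\cdot,l)\|_p\|F\|_r$. We sum in $l$ by the subadditivity of $\|\cdot\|_{\mathcal L}^q$.

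Let $q>1$ and $\|F\|_r=1$. We may assume $p\ge q$, since for $p=q$ the third admissibility condition follows from the other two. Take $\varphi\ge0$ with $\|\varphi\|_{t_1',t_2'}\le1$ and put $G(k,l)=\|\varphi\one_{\Gamma_{k,l}}\|_{t_1',t_2'}$. By the dual form of the upper estimates, the rows and columns of $G$ are bounded in $\ell^{t'}$. By duality and H\"older's inequality, it suffices to show $\|FG\|_{p',q'}\lesssim1$.

Admissibility says that $1/r,1/t'\ge1/q'$ and $1/r+1/t'\ge1/p'+1/q'$. So there are $\alpha\in[r,q']$ and $\beta\in[t',q']$ with $1/\alpha+1/\beta=1/p'+1/q'$. Write
\[
FG=(F^\alpha G^\beta)^{1/q'}F^{1-\alpha/q'}G^{1-\beta/q'}.
\]
H\"older's inequality gives $\|FG(\cdot,l)\|_{p'}^{q'}\lesssim\sum_kF(k)^\alpha G(k,l)^\beta$. The sum of the right side over $l$ is bounded.
\end{proof}

For $c\ge0$ on $\Z^{2d}$ and $h\ge0$ on $\Z^d$ put
\[
S_\eta(c,h)(y)=\sum_vc(y,v)h(X(y,\eta)+v).
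\]

\begin{lemma}\label{fibre}
If $(1/r,1/t)$ is admissible, then $\|S_\eta(c,h)\|_t\lesssim\|c\|_{p,q}\|h\|_r$ uniformly in $\eta$.
\end{lemma}

\begin{proof}
The sets $\Gamma_{x,v}=\{y:X(y,\eta)=x-v\}$ have bounded cardinality, and they are disjoint when $x$ or $v$ is fixed. Apply Lemma \ref{schur} in $\ell^t$ with $b_{x,v}=h(x)c(\cdot,v)\one_{\Gamma_{x,v}}$, $F=h$ and $A(x,v)\asymp\|c(\cdot,v)\one_{\Gamma_{x,v}}\|_p$.
\end{proof}

Next write $B(a,f)=\sum_{\eta,u}b_{\eta,u}$, where $b_{\eta,u}$ is supported on the graph
\[
\Gamma_{\eta,u}=\{(y,\Xi(y,\eta)+u):y\in\Z^d\}
\]
and equals $S_\eta(a(\cdot,\eta,u,\cdot),f(\cdot,\eta))(y)$ at the point over $y$. By \eqref{mult} these graphs have bounded overlap when $\eta$ or $u$ is fixed. For $q_1\le p$ and any $q_2$, Minkowski's inequality gives
\begin{equation}\label{mink}
\|A\|_{p,q_2}\le\|\bar a\|_{q_1,q_2},\qquad\text{where }A(\eta,u)=\|a(\cdot,\eta,u,\cdot)\|_{p,q_1}.
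\end{equation}
A function $k(y)$ placed on $\Gamma_{\eta,u}$ has $\ell^{t_1,t_2}$ quasi-norm
\[
\|k\|_{[\eta]}=\big\|\big(\|k\one_{\{\Xi(\cdot,\eta)=\xi\}}\|_{t_1}\big)_\xi\big\|_{t_2}.
\]

\begin{proposition}\label{band}
Let $s_1=s_2=0$, $q\le\min(p,t_1)$, and assume $Y_{22}$. Assume also either $Y_{21}$ or \eqref{grad}. Then \eqref{E} holds if and only if
\begin{equation}\label{F}
\|S_\eta(c,h)\|_{[\eta]}\lesssim\|c\|_{p,q}\|h\|_{r_1}\quad\text{uniformly in }\eta.
\end{equation}
\end{proposition}

\begin{proof}
Estimate \eqref{F} is the case of \eqref{D} with a single pair $(\eta,u)$. For the converse apply Lemma \ref{schur} to the $b_{\eta,u}$, with $F(\eta)=\|f(\cdot,\eta)\|_{r_1}$ and $r=r_2$, and use \eqref{mink}. Under $Y_{21}$ we take $t=t_*$. Under \eqref{grad}, the graph $\Gamma_{\eta,u}$ lies in a strip $\{(y,\xi):|\xi-\Xi(0,\eta)-u|\le C\}$. These strips have bounded overlap when $\eta$ or $u$ is fixed, so they have an upper $t_2$-estimate, and we take $t=t_2$.
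\end{proof}

Let $D_n=\{y\in\Z^d:2^n\le\la y\ra^d<2^{n+1}\}$ for $n\ge0$. Then $\#D_n\lesssim2^n$, and $\omega_1\asymp2^{-n\theta_1}$ for $y\in D_n$.

\begin{proposition}\label{strong}
Let $q_1\le p$, and let $(\rho_i,\tau_i)$ be admissible for $(p,q_i)$, $i=1,2$. If $\tau_2\ge\max(\tau_1,0)$, then
\[
\|\one_{D_n}(y)B(a,f)\|_{1/\tau_2}\lesssim2^{n(\tau_2-\tau_1)}\|\bar a\|_{q_1,q_2}\|f\|_{1/\rho_1,1/\rho_2}.
\]
If $\tau_1=\tau_2$, the factor $\one_{D_n}$ may be omitted.
\end{proposition}

\begin{proof}
The pair $(\rho_1,\max(\tau_1,0))$ is also admissible. Lemma \ref{fibre} and H\"older's inequality on $D_n$ give
\[
\|\one_{D_n}b_{\eta,u}\|_{1/\tau_2}\lesssim2^{n(\tau_2-\tau_1)}A(\eta,u)\|f(\cdot,\eta)\|_{1/\rho_1}.
\]
H\"older's inequality, and hence the cutoff, is not needed if $\tau_1=\tau_2$. Conclude by Lemma \ref{schur} in $\ell^{1/\tau_2}$ and \eqref{mink}.
\end{proof}

\subsection{Sufficiency in Theorem \ref{main}}
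At the endpoints we decompose $a$ and $f$ by decreasing rearrangement, and gain off-diagonal decay by perturbing the exponents in Proposition \ref{strong}. This is a two-parameter version of a standard device of real interpolation, cf.\ \cite{ON,KT}.

\emph{Step 1: reductions.} If $t_1>t_2$, replace $t_1$ by $t_2$. This strengthens \eqref{E}. It preserves the hypotheses, because $Y(r_2,t_2;\theta_2,0)$ implies $Y(r_2,t_2;\theta_2,\theta_1)$.

If $p<q$, replace $p$ by $q$, which again strengthens \eqref{E}. For $p=q$ we have $\rho+\kappa=1/q+\rho-\max(0,1-1/q)$. So $\tau\le\rho+\kappa$ follows from the other admissibility conditions, and by (Y2) it is strict when $\mu+\nu>0$. Hence every condition $Y$ is preserved. So is \eqref{X}, whose premise now forces $\theta_2=0$.

Thus $t_1\le t_2$ and $q\le p$. Put
\[
\rho_1=1/r_1,\quad\rho_2=1/r_2+\theta_2,\quad\tau_1=1/t_1-\theta_1,\quad\tau_2=\max(\tau_1,1/t_2).
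\]
Both pairs $(\rho_i,\tau_i)$ are admissible. Call the index $i$ critical if its pair is. From \eqref{Y} we read off three facts.
\begin{itemize}
\item[(a)] If $1$ is critical, then $1/t_1\le1/q+1/r_1$. If it is not, and $\theta_1>0$, then $\tau_1<\min(1/q,\rho_1+\kappa)$.
\item[(b)] Let $\tau_1=\tau_2$. If $2$ is critical, then $1/t_1\le1/q+1/r_2$. If it is not, and $\theta_1>0$, then $\tau_2<\rho_2+\kappa$.
\item[(c)] If $2$ is not critical and $\theta_2>0$, then $\rho_2>\max(0,1-1/q,\tau_2-\kappa)$.
\end{itemize}
In the situation of (c) we decrease $\rho_2$ slightly, keeping this strict inequality and leaving $\omega_2$ unchanged. Note also that a critical index satisfies $1/p<\tau_i<1/q<1$.

We prove \eqref{D} for finitely supported $a,f$ of quasi-norm one. Put $h=\omega_2f$ and $F(\eta)=\|h(\cdot,\eta)\|_{r_1}$. By Lemma \ref{lor}(i) and \eqref{emb},
\begin{equation}\label{Fb}
\|F\|_{(\rho_2,r_2)}\lesssim1\ \text{ if $2$ is critical},\qquad\|F\|_{1/\rho_2}\lesssim1\ \text{ otherwise}.
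\end{equation}

\emph{Step 2: decomposition.} If $1$ is critical, let $h_j(\cdot,\eta)$ be the part of $h(\cdot,\eta)$ with ranks in $[2^j,2^{j+1})$, and put $\lambda_j(\eta)=2^{j\rho_1}h(\cdot,\eta)^*(2^j)$. Otherwise use only $j=0$, with $h_0=h$ and $\lambda_0=F$. In both cases
\begin{equation}\label{rows}
\|(\lambda_j(\eta))_j\|_{r_1}\lesssim F(\eta).
\end{equation}
If $2$ is critical, let $h_{jk}$ be the restriction of $h_j$ to those $\eta$ whose rank for $\lambda_j$ lies in $[2^k,2^{k+1})$, and put $\lambda_{jk}=2^{k\rho_2}\lambda_j^*(2^k)$. Otherwise use only $k=0$, with $h_{j0}=h_j$ and $\lambda_{j0}=\|\lambda_j\|_{1/\rho_2}$.

Decompose $\bar a(v,u)$ in the same way, with $1/q$ in place of both $\rho_1$ and $\rho_2$. This splits $a=\sum a_{jk}$, with coefficients $\alpha_{jk}$ satisfying $\|\alpha\|_q\lesssim1$. For small $e_1,e_2$, with $e_i=0$ when $i$ is not critical,
\begin{equation}\label{atoms}
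\begin{aligned}
\|h_{jk}\|_{1/(\rho_1+e_1),\,1/(\rho_2+e_2)}&\le2^{je_1+ke_2}\lambda_{jk},\\
\|\bar a_{jk}\|_{1/(1/q+e_1),\,1/(1/q+e_2)}&\le2^{je_1+ke_2}\alpha_{jk}.
\end{aligned}
\end{equation}

We need two bounds on the coefficients. First, if $2$ is critical, and either $1$ is not critical or $r_1\le r_2$, then
\begin{equation}\label{C2}
\|(\lambda_{jk})_{j,k}\|_{r_2}\lesssim1.
\end{equation}
Indeed, Lemma \ref{lor}(i) gives $\|(\lambda_{jk})_k\|_{r_2}\lesssim\|\lambda_j/\omega_2\|_{r_2}$, and we sum in $j$ by \eqref{rows}.

Second, if $1$ is not critical or $\rho_2>\rho_1$, then
\begin{equation}\label{C1}
\sup_k\|(\lambda_{jk})_j\|_{r_1}\lesssim1.
\end{equation}
If $1$ is not critical, this follows from \eqref{Fb}. If only $1$ is critical, it follows from Minkowski's inequality, \eqref{rows} and \eqref{Fb}. If both are critical, let $U$ consist of the $\lfloor2^{k-1}\rfloor$ points where $F$ is largest. At least $2^{k-1}$ points outside $U$ satisfy $\lambda_j\ge\lambda_j^*(2^k)$. Since $F^*(n)\lesssim n^{-\rho_2}$ and $\rho_2r_1>1$, we get
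\[
\sum_j\lambda_j^*(2^k)^{r_1}\lesssim2^{-k}\sum_{\eta\notin U}F(\eta)^{r_1}\lesssim2^{-k\rho_2r_1},
\]
which is \eqref{C1}.

Below, $\ep>0$ is small in terms of the exponents, and $\delta=\min(1,t_1)$. Recall that $\|\cdot\|_{t_1,t_2}^\delta$ is subadditive.

\emph{Step 3: the case $\tau_1=\tau_2=\tau$.} Here $1/t_2\le\tau$. Suppose first that no index is critical. If $\theta_1=0$, Proposition \ref{strong} bounds $B(a,h)$ in $\ell^{t_1}\subseteq\ell^{t_1,t_2}$. If $\theta_1>0$, then by (a) and (b) it bounds $B(a,h)$ in $\ell^{1/(\tau+\ep)}$, and \eqref{emb} in the variable $y$ gives \eqref{D}.

Suppose that some index is critical. A noncritical index $i$ then has $\tau<\rho_i+\kappa$, since otherwise the two pairs would coincide. Apply Proposition \ref{strong} with $\tau+e$ in place of $\tau_1$ and $\tau_2$, where $e=\pm\ep$. For a critical $i$, replace $\rho_i$ by $\rho_i+e+e_i$ and take $1/q_i=1/q-e_i$, where $e_i=\pm\ep$. For a noncritical $i$, keep $\rho_i$ and take $q_i=q$. All these choices are admissible. By \eqref{atoms}, with the best signs $e_i$,
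\[
\|B(a_{j'k'},h_{jk})\|_{1/(\tau+e)}\lesssim2^{(j+k)e}\,2^{-\ep(|j'-j|+|k'-k|)}\alpha_{j'k'}\lambda_{jk}.
\]
Fix $l=(j'-j,k'-k)$. Let $B_l$ be the sum of the corresponding terms, and put $c_{jk}=\alpha_{j'k'}\lambda_{jk}$. It suffices to prove $\|\omega_1B_l\|_{t_1,t_2}\lesssim2^{-\ep|l|}$.

If exactly one index $i$ is critical, only one of $j,k$ varies. Lemma \ref{lor}(ii) and (iii) give $\|\omega_1B_l\|_{t_1,t_2}\lesssim2^{-\ep|l|}\|c\|_{t_1}$. By (a) or (b), $\|c\|_{t_1}\le\|\alpha\|_q\|\lambda\|_{r_i}$. This is bounded by \eqref{C2} if $i=2$, and by \eqref{C1} if $i=1$, because then $\rho_2>\rho_1$.

If both indices are critical, then $\rho_1=\rho_2$. So $r_1\le r_2$, and the premise of \eqref{X} holds. Lemma \ref{lor}(ii) and (iii), applied to each term separately, give $\|\omega_1B_l\|_{t_1,t_2}\lesssim2^{-\ep|l|}\|c\|_\delta$. By \eqref{X} and (b) we have $1/\delta\le1/q+1/r_2$. Hence $\|c\|_\delta\le\|\alpha\|_q\|\lambda\|_{r_2}\lesssim1$ by \eqref{C2}.

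\emph{Step 4: the case $\tau_1<\tau_2=1/t_2$.} Here $\theta_1>0$. If $1$ is critical, then $\rho_2\ge\tau_2-\kappa>\rho_1$. So \eqref{C1} holds in any case.

Apply Proposition \ref{strong} with $\tau_1+e_0$ and $\tau_2+e$, choosing the exponents as follows.
\begin{itemize}
\item If $1$ is critical, take $e_0,e_1\in\{\pm\ep\}$ and use $\rho_1+e_0+e_1$ and $1/q_1=1/q-e_1$. Otherwise keep $\rho_1$ and $q$ and take $e_0=\ep$, as (a) permits.
\item If $2$ is critical, take $e,e_2\in\{\pm\ep\}$ and use $\rho_2+e+e_2$ and $1/q_2=1/q-e_2$. Otherwise keep $\rho_2$ and $q$ and take $e=0$.
\end{itemize}
Fix $l=(n-j,j'-j,k'-k)$ and put
\[
G_{jk}=2^{\ep|l|}\omega_1\one_{D_n}B(a_{j'k'},h_{jk}),\qquad c_{jk}=\alpha_{j'k'}\lambda_{jk}.
\]
With the best signs $e_0,e_1,e_2$, we obtain from \eqref{atoms}
\begin{equation}\label{G}
\|G_{jk}\|_{1/(\tau_2+e)}\lesssim2^{n(\tau_2+e-1/t_1)}2^{ke}c_{jk}.
\end{equation}
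We have $\|c\|_{t_1,t_2}\lesssim\|\alpha\|_q\lesssim1$. This uses \eqref{C1} and $q\le t_2$, and also (a) when $j$ varies. It remains to show $\|\sum_{j,k}G_{jk}\|_{t_1,t_2}\lesssim\|c\|_{t_1,t_2}$, since we can then sum in $l$. Terms with different $j$ have disjoint supports.

If $t_1=t_2$, the right side of \eqref{G} is $2^{(n+k)e}c_{jk}$. Lemma \ref{lor}(ii) gives $\|\sum_kG_{jk}\|_{t_2}\lesssim\|(c_{jk})_k\|_{t_2}$, and we sum in $j$.

If $t_1<t_2$, we may assume $\tau_2+\ep\le1/t_1$. H\"older's inequality on $D_n$ and the upper $t_1$-estimate for disjoint sets turn \eqref{G} into
\[
\Big\|\sum_jG_{jk}\Big\|_{t_1,1/(\tau_2+e)}\lesssim2^{ke}\|(c_{jk})_j\|_{t_1}.
\]
The $\ell^{t_1}$-valued form of Lemma \ref{lor}(ii), with $b=t_2$, gives the claim.

In both cases Lemma \ref{lor}(ii) is used only when $2$ is critical, since otherwise there is a single $k$ and $e=0$. This proves the sufficiency.\qed

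\subsection{Necessity in Theorem \ref{main}}

\begin{lemma}\label{nec}
Suppose that for all $c\ge0$ on $\Z^{2d}$ and $h\ge0$ on $\Z^d$,
\begin{equation}\label{one}
\Big\|\la n\ra^{-d\nu}\sum_lc(n,l)\la n-l\ra^{-d\mu}h(n-l)\Big\|_{\ell^t_n}\lesssim\|c\|_{p,q}\|h\|_r.
\end{equation}
Then $Y(r,t;\mu,\nu)$ holds.
\end{lemma}

\begin{proof}
Point masses give $\mu,\nu\ge0$. Restrict $c$ in turn to $\{n=l\}$, to $\{n=0\}$ and to $\{l=0\}$. We get
\begin{gather*}
\|\la\cdot\ra^{-d\nu}b\|_t\lesssim\|b\|_q,\qquad\|\la\cdot\ra^{-d\mu}bh\|_1\lesssim\|b\|_q\|h\|_r,\\
\|\la\cdot\ra^{-d(\mu+\nu)}bh\|_t\lesssim\|b\|_p\|h\|_r.
\end{gather*}
By \eqref{emb}, these give the first two admissibility conditions and (Y2). They also give $\tau\le\rho+1/p$, strictly if $\mu+\nu>0$.

Let $Q(R)=\Z^d\cap[R,2R)^d$ and $R_k=8^k$. For a finite set $I$ of positive integers take
\begin{gather*}
h=\sum_{k\in I}R_k^{-d/r}\one_{Q(R_k)},\\
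c(n,l)=\sum_{k\in I}R_k^{-d/p-d/q}\one_{Q(4R_k)}(n)\one_{Q(R_k)}(n-l).
\end{gather*}
The $k$th term of $c$ has $l\in[2R_k,7R_k]^d$, and these cubes are disjoint. So \eqref{one} gives
\[
\big\|\big(R_k^{d(\tau-\rho+1-1/p-1/q)}\big)_{k\in I}\big\|_t\lesssim(\#I)^{1/q+1/r}.
\]
Hence $\tau\le\rho+1/p+1/q-1$, and equality forces $1/t\le1/q+1/r$. This completes (Y1).

Now let $\mu+\nu>0$ and $\tau=\rho+\kappa$. Then $\kappa<1/p$, so $q>1$. Two cases remain to be excluded. In both, $b$ is finitely supported and $L\to\infty$.

If $\tau=1/q$, then $\nu=0$, $t=q$, $\mu>0$ and $\rho+1/p=1$. Take $c(n,l)=b(n-l)\one_{|l|\le L}$ and $h$ finitely supported. The sum in \eqref{one} is constant for $|n|\le L/2$, and we get $\|\la\cdot\ra^{-d\mu}bh\|_1\lesssim\|b\|_p\|h\|_r$. This contradicts \eqref{emb}.

If $\rho=1-1/q$, then $\mu=0$, $r=q'$, $\nu>0$ and $\tau=1/p$. Take $c(n,l)=b(n)\one_{|l|\le L}$ and $h=\one_{|\cdot|\le2L}$. We get $\|\la\cdot\ra^{-d\nu}b\|_t\lesssim\|b\|_p$, which again contradicts \eqref{emb}.
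\end{proof}

\begin{proof}[Necessity of \eqref{Y}]
For $\iota\in\{0,1\}$ let $\Phi_\iota=x\cdot\eta+\iota|x|^2/2$. Then $m(w,z)=(\xi-\eta-\iota y,\,x-y)$. Consider the following points, indexed by $n,n'\in\Z^d$:
\[
\begin{array}{c|c|c|c|c}
\text{phase}&w_n&z_{n'}&m(w_n,z_{n'})&(r,t;\mu,\nu)\\\hline
\Phi_\iota&(n,\iota n)&(n',0)&(0,n'-n)&(r_1,t_{1+\iota};0,\theta_1)\\
\Phi_0&(0,n)&(0,n')&(n-n',0)&(r_2,t_2;\theta_2,0)\\
\Phi_1&(n,0)&(n',-n')&(n'-n,n'-n)&(r_2,t_1;\theta_2,\theta_1)
\end{array}
\]
Put $a(J(w_n,z_{n'}))=c(n,n-n')$ and $f(z_{n'})=h(n')$, and let $a$ and $f$ vanish elsewhere. Then \eqref{D} becomes \eqref{one} with the parameters in the last column, and Lemma \ref{nec} applies.
\end{proof}

\begin{proof}[Necessity of \eqref{X}]
Assume the premise of \eqref{X}. We may suppose $q>1$, and we already know $\theta_1,\theta_2\ge0$. Choose $\iota$ with $t_{1+\iota}=t_*$.

Let $\psi$ be real, smooth, $4\Z^d$-periodic, and equal to $|x|^2/2$ near $[0,1]^d$. Let $\chi_0$ be real, smooth, supported in $\{|\eta|<1/2\}$, and equal to $1$ on $\{|\eta|\le1/4\}$. For $\eta_0\in\Z^d$ with $|\eta_0|>4\sqrt d$ put $\chi(\eta)=\chi_0((\eta-\eta_0)/|\eta_0|)$. With $R_k=4^k$ define
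\[
\Phi(x,\eta)=\Phi_\iota(x,\eta)+\sum_{k\ge1}R_k^2\,\psi(x/R_k)\,\chi(\eta/R_k).
\]
The summands have disjoint supports, so all derivatives of order at least two are bounded. The mixed Hessian is $I+O(1/|\eta_0|)$. We fix $\eta_0$ so large that $\Phi$ is tame.

Let $K\ge1$ and $M=4R_K$. For $1\le k\le K$ put
\begin{gather*}
Q_k=\Z^d\cap[0,R_k)^d,\qquad P_k=4R_k\Z^d\cap[0,M)^d,\\
W_k=\{(y,\iota y):y=b+\gamma,\ b\in Q_k,\ \gamma\in P_k\},\\
Z_k=\{(\gamma'-b',\,R_k\eta_0+b'):b'\in Q_k,\ \gamma'\in P_k\}.
\end{gather*}
Both $W_k$ and $Z_k$ have $(M/4)^d$ points. On $W_k\times Z_k$ we have $X(y,\eta)=y$ and $\Xi(y,\eta)=\eta+\iota y+b$. Therefore
\[
m(w,z)=\big(-R_k\eta_0-(b+b'),\ (\gamma'-\gamma)-(b+b')\big).
\]
So $m$ takes $\lesssim M^d$ values on $W_k\times Z_k$, each $\lesssim M^d$ times. The first coordinate shows that different $k$ give different values.

Let $a\circ J=\sum_k\one_{W_k\times Z_k}$ and $\omega_2f=\sum_k\one_{Z_k}$. The $k$th part of $f$ has quasi-norm
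\[
\asymp R_k^{d\theta_2}(M/R_k)^{d/r_1}R_k^{d/r_2}=M^{d/r_1},
\]
and different parts involve different $\eta$. Hence
\[
\|a\|_{p,q}\|f\|_{r_1,r_2}\lesssim K^{1/q+1/r_2}M^{d(1/p+1/q+1/r_1)}.
\]
On the other hand, $B(a,\omega_2f)=(M/4)^d\sum_k\one_{W_k}$. As a function of $y\in\Z^d\cap[0,M)^d$, the last sum is at most $K$ and has mean $4^{-d}K$. It is therefore $\gtrsim K$ on a fixed proportion of the cube, and
\[
\|\omega_1B(a,\omega_2f)\|_{t_1,t_2}\gtrsim KM^{d(1+1/t_*-\theta_1)}.
\]
By the premise the two powers of $M$ agree. So \eqref{D} gives $K\lesssim K^{1/q+1/r_2}$ for all $K$. This proves \eqref{X} and completes the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}\label{quad}\rm
Take $p=\infty$, $q=2$, $r_1=4/3$, $r_2=t_1=t_2=4$, $s_1=0$ and $s_2=d/2$. Then \eqref{Y} holds and \eqref{X} fails, so \eqref{E} fails for some tame phase.

Yet \eqref{E} holds for every tame quadratic form. For $x\cdot\eta$, estimate \eqref{D} follows from $\ell^2*\ell^{4/3}\subseteq\ell^4$ in the first variable and the weak Young inequality in the second, because $\omega_2\ell^4$ lies in weak $\ell^{4/3}$. A general quadratic phase reduces to this one by a linear change of $x$, a chirp multiplying the output, and a chirp multiplying $\hat f$. The first two operations preserve $M^4$, and the third preserves $M^{r_1,r_2}$ \cite{BGOR}.
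\end{remark}

\section{Consequences for pseudodifferential operators and other fixed phases}

\begin{proof}[Proof of Theorem \ref{fixed}]
\emph{Sufficient conditions.} As in Step 1 above, we may assume $q\le p$. Under \eqref{grad}, $\Xi(\cdot,\eta)$ takes boundedly many values, so $\|k\|_{[\eta]}\asymp\|k\|_{t_1}$. In (ii), Hadamard's theorem shows that $\nabla_x\Phi(\cdot,\eta)$ is uniformly bi-Lipschitz. Then $\Xi(\cdot,\eta)$ takes each value boundedly often, so $\|k\|_{[\eta]}\asymp\|k\|_{t_2}$. In both cases Lemma \ref{fibre} and Proposition \ref{band} give \eqref{E}.

In (iii), if $\mathcal A$ contains a singular matrix, we use Theorem \ref{main}. Otherwise $|\det\partial_x^2\Phi|$ is bounded below outside a ball. So $\nabla_x\Phi(\cdot,\eta)$ is uniformly bi-Lipschitz for large $|\eta|$, and for the remaining $\eta$ it lies within a bounded distance of such a map. The argument for (ii) then applies.

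\emph{Necessary conditions.} Assume \eqref{D}. If $a\circ J$ is supported in $\{z=0\}$ or in $\{w=0\}$, then $\|a\|_{p,q}\asymp\|a\|_q$ by \eqref{mult}. These two choices give $\ell^q\subseteq\ell^{t_1,t_2}$ and $\ell^q\cdot\ell^{r_1,r_2}\subseteq\ell^1$. So for every tame phase
\begin{equation}\label{basic}
q\le t_i,\qquad1/q+1/r_i\ge1,\qquad i=1,2.
\end{equation}

For $n=(y,\eta)\in\Z^{2d}$ put $w(n)=(y,\Xi(n))$ and $z(n)=(X(n),\eta)$. With $n'=(y',\eta')$,
\begin{equation}\label{mm}
m(w(n),z(n'))=\big(\Xi(y,\eta)-\Xi(y,\eta'),\ X(y',\eta')-X(y,\eta')\big).
\end{equation}
If $P\subset\Z^{2d}$ has $N$ points, then $W=w(P)$ and $Z=z(P)$ have $\asymp N$ points. Suppose that there are arbitrarily large $P$ with
\[
\#m(W\times Z)\lesssim N,\qquad\|\one_Z\|_{r_1,r_2}\asymp N^{1/r_i},\qquad\|\one_W\|_{t_1,t_2}\asymp N^{1/t_j}.
\]
We claim that $Y_{ij}$ holds. Take $f=\one_Z$. The choice $a\circ J=\one_{W\times Z}$ gives $N^{1+1/t_j}\lesssim N^{1/p+1/q+1/r_i}$. The indicator of $\{(w(n),z(n)):n\in P\}$, on which $m=0$, gives $N^{1/t_j}\lesssim N^{1/p+1/r_i}$. Together with \eqref{basic}, this is $Y_{ij}$.

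Let $Q=\Z^d\cap[0,R)^d$. For $P=\{0\}\times Q$ and for $P=Q\times\{0\}$, one component of \eqref{mm} vanishes and the other is $O(R)$. The first choice gives $Y_{22}$ for every tame phase. The second gives $Y_{11}$ in case (i) and $Y_{12}$ in case (ii).

In case (iii), let $A\in\mathcal A$. Along some sequence tending to infinity, the Jacobian matrix of $\nabla_x\Phi$ converges to $(A,L)$, with $L$ invertible. Since the third derivatives vanish at infinity, the full Hessian converges along a subsequence, uniformly on balls of any fixed radius about these points.

Fix a vector $(\dot y,\dot\eta)$ of maximum norm one. Given $N$, choose $n_0\in\Z^{2d}$ such that the Hessian is within $1/N$ of its limit on $n_0+[-N,N]^{2d}$. Let $P$ consist of the points $n_k=n_0+\lfloor k(\dot y,\dot\eta)\rfloor$, $1\le k\le N$. Then
\begin{gather*}
m(w(n_k),z(n_l))=(k-l)(L\dot\eta,-L^T\dot y)+O(1),\\
\Xi(n_k)=\Xi(n_0)+k(A\dot y+L\dot\eta)+O(1).
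\end{gather*}
So the claim applies, with $i=1$ exactly when $\dot\eta=0$, and with $j=1$ exactly when $A\dot y+L\dot\eta=0$.

If $A\ne0$, choose $\dot y$ with $A\dot y\ne0$. Then $\dot\eta=0$ gives $Y_{12}$, and $\dot\eta=-L^{-1}A\dot y$ gives $Y_{21}$. If $A$ is singular, then $0\ne\dot y\in\ker A$ and $\dot\eta=0$ give $Y_{11}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Let $\varrho\in C_c^\infty((-1,1))$ be nonnegative with integral one. Choose $\phi$ with $\phi'=\varrho*\operatorname{dist}(\cdot,E)$, and put
\[
\Phi(x,\eta)=x\cdot\eta+\phi(x_1)+(x_2^2+\dots+x_d^2)/2.
\]
The distance function is $1$-Lipschitz. Hence $\Phi$ is tame and $|\phi'-\operatorname{dist}(\cdot,E)|\le1$. Moreover
\[
X(y,\eta)=y,\qquad\Xi(y,\eta)=\eta+(\lfloor\phi'(y_1)\rfloor,y_2,\dots,y_d).
\]

Both \eqref{U1} and \eqref{U2} imply $q\le t$ and $1/q+1/r\ge1$. For \eqref{U1} this is \eqref{basic}. For \eqref{U2}, take a point mass for $h$, and then evaluate $c*h$ at a single point of $E$. So we assume these two inequalities.

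Then $Y_{21}$ and $Y_{22}$ hold, and Proposition \ref{band} applies. As $p=\infty$, it suffices to test \eqref{F} on $c(y,v)$ independent of $y$. Thus \eqref{U1} is equivalent to
\[
\|c*h\|_{\ell^t(\Lambda)}\lesssim\|c\|_{\ell^q(\Z^d)}\|h\|_{\ell^r(\Z^d)},
\]
uniformly over the level sets $\Lambda$ of $\Xi(\cdot,0)$.

On a level set, $y_2,\dots,y_d$ are fixed and $\operatorname{dist}(y_1,E)$ takes boundedly many integer values. The integers at distance $k$ from $E$ lie in $(E+k)\cup(E-k)$. So each level set is covered by boundedly many translates of $E\times\{0\}$. Conversely, $E\times\{0\}$ is covered by boundedly many level sets. By translation invariance we may therefore take $\Lambda=E\times\{0\}$. The resulting inequality gives \eqref{U2} by restriction to $\Z\times\{0\}$. It follows from \eqref{U2} by Minkowski's and H\"older's inequalities in the other variables. This proves the equivalence.

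Now let $r=t=2$ and $1/q_0=1/2+1/\lambda$, with $2<\lambda<\infty$. Bourgain \cite{B} constructed a set $E\subset\mathbb N$ such that $\#(E\cap[1,N])\gtrsim N^{2/\lambda}$ for large $N$, and
\begin{equation}\label{Lam}
\|\hat b\|_{L^\lambda(\mathbb T)}\lesssim\|b\|_2\quad\text{for all $b$ supported in $E$}.
\end{equation}
For such $b$, the H\"older and Hausdorff--Young inequalities give
\[
|\la c*h,b\ra|\le\|\hat c\|_{L^{q_0'}}\|\hat h\|_{L^2}\|\hat b\|_{L^\lambda}\lesssim\|c\|_{q_0}\|h\|_2\|b\|_2.
\]
So \eqref{U2} holds for $q\le q_0$. Conversely, $c=h=\one_{[-N,N]}$ in \eqref{U2} gives
\[
\#(E\cap[1,N])^{1/2}\lesssim N^{1/q-1/2},
\]
which forces $q\le q_0$.

Finally, the lacunary set $E=\{2^k:k\ge0\}$ satisfies \eqref{Lam} for every $\lambda<\infty$ \cite{R}. For this set \eqref{U2} holds for all $q<2$, and the last display excludes $q\ge2$.
\end{proof}

We close by comparing our ranges with earlier ones.

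Let $(p,q)=(\infty,1)$ and $t_i=r_i\ge1$. The conditions of Theorem \ref{main} are then $s_1,s_2\ge0$, together with $s_1>d(1/r_2-1/r_1)$ if $r_2<r_1$, and $s_1+s_2>d(1/r_1-1/r_2)$ if $r_1<r_2$. These are the conditions in the critical growth case of \cite[Theorem 1.1]{GZ}.

For other symbol classes the threshold moves and can be attained. Let $t_i=r_i$, $1<q\le r_2<r_1<q'$, $1/p+1/q\ge1$ and $s_2=0$. Here \cite[Theorem 3.12]{CTW} requires $s_1>d(1/r_2-1/r_1)$, whereas the exact condition is
\[
s_1\ge d\max\Big(0,\ \frac1{r_2}-\frac1{r_1}+1-\frac1p-\frac1q\Big).
\]

Lastly, let $\inf|\det\partial_x^2\Phi|>0$, $s_1=s_2=0$ and $(t_1,t_2)=(r_2,r_1)$. By Theorem \ref{fixed}(ii), estimate \eqref{E} holds exactly when \eqref{basic} holds and $\kappa\ge\max(0,1/r_1-1/r_2)$. This removes the restriction $r_2\le r_1$ from \cite[Theorem 3.14]{CTW}, and the conditions are necessary for each such phase.

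\end{document}
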